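\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref,url}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclotomic factors of dissections]{Cyclotomic factors in the dissections of a ``strange'' function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $t$-dissection of the $N$th partial sum of the Kontsevich--Zagier series
\[F(q)=\sum_{n=0}^\infty(1-q)(1-q^2)\cdots(1-q^n).\]
Ahlgren and Kim proved that the polynomials attached to non-pentagonal residues are divisible by a certain $q$-factorial. We find three families of additional cyclotomic factors, one of which is explained by Ramanujan's function $\sigma(q)$. We then prove that the enlarged divisor is optimal: for every $t$ it gives the exact multiplicity of all but finitely many cyclotomic polynomials, uniformly in $N$, and it accounts for the entire cyclotomic part up to a factor of bounded degree.
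\end{abstract}

\maketitle

\section{Introduction}
Write $(x;q)_n:=(1-x)(1-xq)\cdots(1-xq^{n-1})$ and $(q)_n:=(q;q)_n$. The ``strange'' function of Kontsevich and Zagier \cite{Z1,Z2} and its partial sums are
\[F(q):=\sum_{n=0}^\infty(q)_n,\qquad F(q;N):=\sum_{n=0}^N(q)_n.\]
For $t\geq1$, the polynomials $A_t(N,i,q)\in\Z[q]$ are given by the dissection
\[F(q;N)=\sum_{i=0}^{t-1}q^iA_t(N,i,q^t).\]
Let $S(t)\subseteq\{0,\dots,t-1\}$ be the set of residues of the pentagonal numbers, and put $\lambda(N,t):=\lfloor\frac{N+1}t\rfloor$.

For primes $p$ and $i\notin S(p)$, Andrews and Sellers \cite{AS} showed that $(1-q)^n$ divides $A_p(pn-1,i,q)$. This underlies the congruences for Fishburn numbers in \cite{AS,G,St}. Confirming a stronger guess of theirs, Ahlgren and Kim \cite{AK} proved that
\begin{equation}\label{AK}
(q)_{\lambda(N,t)}\mid A_t(N,i,q)\qquad\text{if }i\notin S(t).
\end{equation}
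With Lovejoy \cite{AKL}, they obtained the same divisor for a large class of series. We know of no larger divisor for $F$, and of no earlier upper bound for the multiplicities of the factors.

Let $\ord_k$ denote the multiplicity of the cyclotomic polynomial $\Phi_k$. Then \eqref{AK} says that $\ord_kA_t(N,i,q)\geq\lambda(N,kt)$ for all $k$. Our purpose is to find the true value. Throughout the paper we write
\[m:=kt,\qquad N+1=am+r\quad(0\leq r<m),\qquad t_k:=t\Big/\prod_{p\mid t,\ p\nmid k}p,\]
so that $a=\lambda(N,kt)$, and $v_p$ is the $p$-adic valuation. Fix $t$ and $i\notin S(t)$. We call $(N,k)$ \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(E1)] The residue $i_k$ of $i$ modulo $t_k$ is not in $S(t_k)$, and either $r=0$ or the polynomial $A_{t_k}(r-1,i_k,q)$ is zero.
\item[(E2)] We have $r=m-1$ and $t_k\nmid i$.
\item[(E3)] We have $r-\lfloor m/2\rfloor\in B$, and there is a prime $p\not\equiv\pm1\pmod{24}$ such that
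\begin{equation}\label{prime}
v_p(24i+1)\ \text{is odd and smaller than}\ v_p(t_k).
\end{equation}
\end{enumerate}
Here $B$ is the explicit set \eqref{Bdef}, which contains $0$ and $1$ when \eqref{prime} holds. For example, if $t$ is odd, $k$ is even and $t_k=t$, then $B=\{s\geq-1:\binom s2<i\}$. The elements of $B$, and the values of $r$ in (E1), are bounded in terms of $t$. Set $\epsilon(N,k):=1$ if $(N,k)$ is exceptional, and $\epsilon(N,k):=0$ otherwise.

\begin{theorem}\label{lower}
Let $t,N\geq1$ and $i\notin S(t)$. For every $k\geq1$ we have
\[\Phi_k(q)^{\lambda(N,kt)+\epsilon(N,k)}\mid A_t(N,i,q).\]
\end{theorem}

Our main result is that nothing more is true, except for a bounded contribution from small $k$.

\begin{theorem}\label{exact}
For every $t\geq1$ there is a number $k_0(t)$ with the following properties.
\begin{enumerate}
\item If $i\notin S(t)$, $A_t(N,i,q)\neq0$ and $k\geq k_0(t)$, then
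\[\ord_kA_t(N,i,q)=\lambda(N,kt)+\epsilon(N,k).\]
\item If $i\notin S(t)$ and $k<k_0(t)$, then for large $N$ the difference $\ord_kA_t(N,i,q)-\lambda(N,kt)$ is finite and depends only on $N$ modulo $kt$.
\item If $i\in S(t)$, $k\geq k_0(t)$ and $N\geq kt-1$, then $\Phi_k\nmid A_t(N,i,q)$.
\end{enumerate}
\end{theorem}

Thus, for $i\notin S(t)$, the product of all cyclotomic factors of a non-zero $A_t(N,i,q)$ is
\[(q)_{\lambda(N,t)}\prod_{k:\ (N,k)\text{ exceptional}}\Phi_k(q)\]
times a polynomial from a finite list which depends only on $t$.

\begin{remark}
Some restriction on $k$ is necessary in the first assertion, since $A_5(5,3,q)=(1-q)^2$ although $(5,1)$ is not exceptional. We have not computed $k_0(t)$, and we give no closed formula below this threshold. For any given $k$, however, the finite sum \eqref{tau} decides whether the exponent in \eqref{AK} is exceeded.
\end{remark}

In Section~\ref{sec:three} we collect facts about $F$, $\sigma$ and $\sigma^*$. In Section~\ref{sec:tails} we express the tails of $F$ through these functions and prove Theorem~\ref{lower}. Section~\ref{sec:est} contains the estimates for Theorem~\ref{exact}, which is proved in Section~\ref{sec:proof}. The last section returns to the case of prime $t$.

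\section{Three series at roots of unity}\label{sec:three}
We write $\ii=\sqrt{-1}$ and $e(x)=e^{2\pi\ii x}$, and $\mu_t$ is the group of $t$th roots of unity. Implied constants may depend on $t$. If $\omega$ has order $m$, then $(q)_n=O(z^{\lfloor n/m\rfloor})$ at $q=\omega e^z$. So for each of the series $\Theta=F$,
\[\sigma(q)=1+\sum_{n\geq0}(-1)^nq^{n+1}(q)_n,\qquad \sigma^*(q)=-2\sum_{n\geq0}q^{n+1}(q^2;q^2)_n,\]
there is a formal expansion $\Theta(\omega e^z)\in\C[[z]]$. The last two series also converge for $|q|<1$, where they are the functions studied in \cite{ADH,C} (see also \cite{Z2}). Let $\widetilde\sigma$ and $\widetilde\sigma^*$ be their power series at $q=0$, and let
\[\widetilde F(q):=-\frac12\sum_{n\geq1}n\Big(\frac{12}n\Big)q^{(n^2-1)/24}.\]
We use three known facts.

(a) As $z\to0^-$, the asymptotic expansion of $\widetilde\Theta(\omega e^z)$ is $\Theta(\omega e^z)$. For $F$ this is Zagier's strange identity \cite{Z1}. For $\sigma$, note that $\prod_{j=1}^m|1-q^{n+j}|\leq1+O(|zq^n|)$. Hence $(q)_n\ll|(q)_J|$ for $n\geq J$, and the terms with $n\geq J$ contribute $O(|z|^{\lfloor J/m\rfloor-1})$. The same argument applies to $\sigma^*$.

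(b) Write $\widetilde\sigma=\sum_{x\geq0}T(24x+1)q^x$ and $\widetilde\sigma^*=\sum_{x\geq1}T(1-24x)q^x$. By the formulas of Andrews, Dyson and Hickerson \cite{ADH}, $T(n)\neq0$ if and only if $v_p(n)$ is even for every prime $p\not\equiv\pm1\pmod{24}$.

(c) Cohen \cite{C} (see also \cite{Zw}) showed that
\[\varphi(x+\ii y):=\sqrt y\sum_{n\equiv1\ (24)}T(n)K_0(2\pi|n|y/24)e(nx/24)\]
is a Maass cusp form. It is attached to a Hecke character of $\Q(\sqrt6)$, and is invariant under a congruence subgroup.

For $w:\mu_t\to\C$ define
\[f_w(q):=\sum_{\eta\in\mu_t}w(\eta)f(\eta q),\qquad \widehat w(x):=\sum_{\eta\in\mu_t}w(\eta)\eta^x.\]
Passing from $f$ to $f_w$ multiplies the coefficient of $q^x$ by $\widehat w(x)$. By (a), if $\widetilde\Theta_w=0$ then $\Theta_w(\omega e^z)=0$ for every root of unity $\omega$. The next lemma is a strong converse. The idea of viewing such values as a continuous function of the inverse fraction appears in work of Bettin and Drappeau \cite{BD}.

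\begin{lemma}\label{cusp}
Let $\kappa=3/2$ if $\Theta=F$, and let $\kappa=1$ if $\Theta=\sigma$ or $\sigma^*$.
\begin{enumerate}
\item If $\omega$ has order $m$, then $\Theta(\omega)=O(m^\kappa)$.
\item If $\widetilde\Theta_w\neq0$, then $\Theta_w(\omega e^z)$ has radius of convergence zero for every root of unity $\omega$.
\item If $\widetilde\Theta_w\neq0$ and $L$ is sufficiently divisible, then there is $\delta>0$ such that, for large $m$, we have $|\Theta_w(e(h/m))|\geq\delta m$ for at least $\delta\phi(m)$ reduced residues modulo $m$ which are represented by integers $h\equiv1\pmod L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with Dedekind's eta function, with $\varphi(\tau)$, or with $\varphi(-\bar\tau)$, according to the choice of $\Theta$. Multiply the coefficient at frequency $x\pm\frac1{24}$ by $\widehat w(x)$. The result $f$ is a combination of rational translates of the original form. It is therefore a cusp form (a unary theta series of weight $1/2$, or a Maass form) on some $\Gamma(L)$. If $\alpha(\xi)$ are its Fourier coefficients, then $q^{\pm1/24}\widetilde\Theta_w(q)$ is a constant multiple of $\sum_{\xi>0}\xi^{\kappa-1}\alpha(\xi)q^\xi$. By Mellin inversion, the expansion of this series at $q=e(h/m)e^z$ is $\sum_jD(-j)z^j/j!$, where
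\[D(s)=\sum_{\xi>0}\alpha(\xi)e(\xi h/m)\xi^{\kappa-1-s}.\]

Take $\gamma=\left(\begin{smallmatrix}h&*\\m&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, and let $\alpha^*(\xi)$ be the coefficients of $f^*:=f|\gamma$. Up to a factor of modulus one, $f^*$ depends only on $\gamma$ modulo $L$. After enlarging $L$, we may suppose that each $f^*$ has period $L$. Let
\[\mathcal L_\iota(s)=\sum_{\xi\neq0}\sgn(\xi)^\iota\alpha(\xi)e(\xi h/m)|\xi|^{-s}\qquad(\iota=0,1),\]
and define $\mathcal L^*_\iota$ in the same way with $\alpha^*$ and $-d/m$. Since $\gamma(-\frac dm+\ii y)=\frac hm+\frac\ii{m^2y}$, these functions are entire. In the two cases they satisfy, up to factors of modulus one,
\begin{align*}
(\tfrac m{2\pi})^s\Gamma(s)\mathcal L_0(s)&=(\tfrac m{2\pi})^{\frac12-s}\Gamma(\tfrac12-s)\mathcal L_0^*(\tfrac12-s),\\
(\tfrac m\pi)^s\Gamma(\tfrac{s+\iota}2)^2\mathcal L_\iota(s)&=(\tfrac m\pi)^{1-s}\Gamma(\tfrac{1-s+\iota}2)^2\mathcal L_\iota^*(1-s).
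\end{align*}
We have $D(s)=\mathcal L_0(s-\frac12)$ in the first case and $D=\frac12(\mathcal L_0+\mathcal L_1)$ in the second. In both cases we obtain
\begin{equation}\label{dual}
|D(-j)|=\frac{j!\,\Gamma(j+\kappa)}\pi\Big(\frac m{2\pi}\Big)^{2j+\kappa}|g_j(-d/m)|,\qquad g_j(x):=\sum_{\xi\neq0}\frac{\alpha^*(\xi)e(\xi x)}{\xi^{j+1}}.
\end{equation}
Here $g_0(x)$ is understood as the appropriate constant multiple of $\int_0^\infty f^*(x+\ii y)\,dy$ or of $\int_0^\infty\partial_xf^*(x+\ii y)\sqrt y\,dy$. These integrals converge uniformly, because $y^{1/4}f^*$, respectively $y\,\partial_xf^*$, is bounded. So $g_0$ is continuous and periodic, and it is non-zero if $f\neq0$. The first assertion follows.

For large $j$ the sum $g_j$ is dominated by its one or two terms with $|\xi|$ minimal, and these do not cancel for at least one parity of $j$. With \eqref{dual} this proves the second assertion.

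Finally, let $d$ run over the integers in $[0,mL)$ with $d\equiv1\pmod L$ and $(d,m)=1$, and choose $h$ with $hd\equiv1\pmod{mL}$. Then $|g_0|$ depends only on $m$ modulo $L$. By the sieve of Eratosthenes, the points $d/m$ become equidistributed in $[0,L]$. The third assertion follows from \eqref{dual} with $j=0$.
\end{proof}

\section{Tails and the proof of Theorem~\ref{lower}}\label{sec:tails}
Define
\[T_M(q):=\sum_{n\geq M}(q)_n,\qquad H_K(y,q):=\sum_{j=0}^{K-1}(q)_jy^{j+1},\qquad H:=H_\infty.\]
By telescoping,
\begin{equation}\label{tele}
H_K(qy,q)-(1-y^{-1})H_K(y,q)=1-(q)_Ky^K.
\end{equation}
Set $y=q^{-n-1}$, multiply by $(q)_n$, and sum over $n_1\leq n<n_2$. This gives
\begin{equation}\label{WZ}
\sum_n(q)_n=(q)_{n_1}H_K(q^{-n_1},q)-(q)_{n_2}H_K(q^{-n_2},q)+\sum_n(q)_K(q)_nq^{-K(n+1)}.
\end{equation}
Letting $K,n_2\to\infty$, we find that in the expansion at any root of unity we have
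\begin{equation}\label{tail}
T_M(q)=(q)_MH(q^{-M},q).
\end{equation}
If $\omega$ has order $m$, then $(\omega)_{m-1}=m$, and therefore
\begin{equation}\label{lead}
T_{am+r}(\omega e^z)=\gamma_az^a\big(T_r(\omega)+O(z)\big),\qquad\gamma_a:=a!\,(-m^2)^a.
\end{equation}

Let $\zeta$ be a primitive $k$th root of unity, and let $i\notin S(t)$. As in \cite{AS,AK}, we isolate $A_t(N,i,q)$ by orthogonality. Since $\sum_{\omega^t=\zeta}\omega^{-i}F(\omega e^z)=0$ by (a), we obtain
\begin{equation}\label{dissect}
te^{iz}A_t(N,i,\zeta e^{tz})=-\sum_{\omega^t=\zeta}\omega^{-i}T_{N+1}(\omega e^z).
\end{equation}
Each $\omega$ here has order $m'$ dividing $m$, and its term is $O(z^{\lfloor(N+1)/m'\rfloor})$. Call $\omega$ \emph{primitive} if $m'=m$. The other terms are $O(z^{2a})$. Thus $\ord_kA_t(N,i,q)\geq a$, which is \eqref{AK}, and the inequality is strict if and only if
\begin{equation}\label{tau}
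\tau:=\sum_{\omega^t=\zeta}\omega^{-i}T_r(\omega)=0.
\end{equation}
In \eqref{tau} the sum is restricted to primitive $\omega$ if $a\geq1$. If $a=0$ it is unrestricted, but the roots of order at most $r$ contribute nothing.

We call $0$, $m-1$ and $\lfloor m/2\rfloor$ the \emph{base points} for $m$. For a base point $\rho$, introduce a variable $u$, a monomial $X$ and a series $\Theta$ as follows. (The last column is needed in Section~\ref{sec:proof}.)
\[
\begin{array}{c|ccccc}
\text{Case}&\rho&q&X&\Theta(u)=H(X^{-1},q)&\nu\\ \hline
\text{I}&0&u&1&F(u)&a\\
\text{II}&m-1&u&u^{-1}&1&a+1\\
\text{III}&m/2\ \ (m\text{ even})&u&-1&-\sigma(u)/2&a+\frac12\\
\text{IV}&(m-1)/2\ \ (m\text{ odd})&u^2&u^{-1}&-\sigma^*(u)/2&a+\frac12
\end{array}
\]
The entries for $\Theta$ in Cases II and III follow from $q^{n+1}(q)_n=(q)_n-(q)_{n+1}$. Put
\[P_s(u):=\sum_{n=0}^{s-1}(Xq;q)_n\quad(s\geq0),\qquad P_s(u):=-\sum_{n=1}^{|s|}\frac1{(X;q^{-1})_n}\quad(s<0).\]
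Suppose that $u$ has order $m$, and let $\omega$ be the corresponding value of $q$. Then $X=\omega^\rho$, so \eqref{tail} gives
\begin{equation}\label{base}
T_{\rho+s}(\omega)=(\omega)_\rho\big(\Theta(u)-P_s(u)\big)\qquad(0\leq\rho+s<m).
\end{equation}
The identity $(\omega)_n(\bar\omega)_{m-1-n}=m$ shows that $|(\omega)_\rho|=1,\ m,\ \sqrt{2m},\ \sqrt m$ in the four cases. By Lemma~\ref{cusp} we always have $T_\rho(\omega)=O(m^{3/2})$.

Fix such a pair $(u_0,\omega_0)$. As $u=\eta u_0$ runs over $\mu_tu_0$, the root $\omega$ runs over the $t$th roots of $\omega_0^t$. Define
\[w(\eta):=\frac{\omega^{-i}(\omega)_\rho}{\omega_0^{-i}(\omega_0)_\rho}\]
if $\omega$ is primitive, and $w(\eta):=0$ otherwise. With $s=r-\rho$, the primitive roots contribute
\begin{equation}\label{primsum}
\omega_0^{-i}(\omega_0)_\rho\,(\Theta-P_s)_w(u_0)
\end{equation}
to $\tau$. The set $\Omega:=\{x\in\Z:\widehat w(x)\neq0\}$ is a non-empty union of classes modulo $t$. By Galois conjugation it does not depend on $u_0$.

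We can describe $\Omega$ explicitly. In Case IV we have $(\omega)_\rho=u^{(m^2-1)/8}g$, where $g=\prod_{j\leq\rho}(u^{-j}-u^j)$ satisfies $g^2=(-1)^\rho m$. So $u\mapsto u^h$ multiplies $g$ by the Jacobi symbol $(\frac hm)$. In Case III we have $(\omega)_\rho^2=2m(-1)^\rho\omega^{\rho(\rho+1)/2}$, so $(\omega)_\rho$ is $\sqrt{2m}$ times an eighth root of unity. Here $u\mapsto u^h$ multiplies it by $(\frac h{m_1})$, where $m_1$ is the odd part of $m$, and by an eighth root of unity which depends only on $h$ modulo $m/m_1$.

It follows that $w$ takes values in $\mu_{8t}\cup\{0\}$, and that it is a product of functions $w_p$ on the groups $\mu_{p^v}$, where $p^v\,\|\,t$, with $w_p(1)=1$. Except when $p=2$ in Case III, we have
\begin{equation}\label{local}
w_p(\eta)=\eta^{-i'}\psi_p(h)\qquad(\eta u_0=u_0^h).
\end{equation}
Here $i'=i$ in Cases I--III and $i'=2i-\frac{m^2-1}8$ in Case IV. The character $\psi_p$ modulo $p$ is principal in Cases I and II, and is $(\frac\cdot p)^{v_p(m)}$ in Cases III and IV. Note that $h\equiv1\pmod p$ unless $p\nmid k$ and $\eta$ has order $p^v$. Evaluating a geometric, Ramanujan or Gauss sum, we find that $\widehat w_p(x)\neq0$ exactly when
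\begin{equation}\label{support}
v_p(x-i')\geq v_p(t_k),
\end{equation}
with equality required if $p\nmid k$ and $\psi_p$ is not principal. In Cases I and II this says that $\Omega=i+t_k\Z$.

In Cases III and IV we now define
\begin{equation}\label{Bdef}
B:=\{s\geq0:\text{ no exponent of }P_s\text{ lies in }\Omega\},\quad\text{with $-1$ adjoined in Case III}.
\end{equation}
For $s\geq1$ the exponents of $P_s$ are $0,1,\dots,\binom s2$ in Case III. In Case IV they are the sums of distinct odd numbers less than $2s-2$. So $B$ is bounded in terms of $t$.

\begin{lemma}\label{classify}
Let $s=r-\rho$.
\begin{enumerate}
\item In Case I, we have $\widetilde\Theta_w=(P_s)_w=0$ if and only if \textup{(E1)} holds.
\item In Case II, we have $(1-P_s)_w=0$ if and only if \textup{(E2)} holds.
\item In Cases III and IV, we have $\widetilde\Theta_w=0$ if and only if \eqref{prime} holds for some $p\not\equiv\pm1\pmod{24}$. If it does, then $0,1\in B$, and $(P_s)_w=0$ if and only if $s\in B$.
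\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate. For $s<0$, expand $P_s$ in powers of $y=u^{-1}$. In Cases II and IV all coefficients of $-P_s$ are positive, and the second assertion follows. In Case III we have $P_{-1}=-\frac12$, and the identity
\[\frac1{(-y;y)_n}=\prod_{j\leq n,\ j\text{ odd}}(1-y^j)\prod_{n<2j\leq2n}(1-y^{2j})^{-1}\]
shows that the coefficients of $P_s$ strictly alternate in sign for $s\leq-2$. Thus in Cases III and IV we have $(P_s)_w\neq0$ for $s<0$, except possibly for $s=-1$ in Case III.

Take the upper sign in Case III and the lower sign in Case IV. Then $24i'\pm1$ equals $24i+1$ or $2(24i+1)-3m^2$. If \eqref{prime} holds, then \eqref{support} shows that $v_p(24x\pm1)$ is odd for all $x\in\Omega$. Hence $0\notin\Omega$, and $\widetilde\Theta_w=0$ by (b). The statements about $B$ follow.

Conversely, suppose that there is no such prime. For each $p\mid t$ with $p\geq5$ and $p\not\equiv\pm1\pmod{24}$, we can choose $x$ with $\widehat w_p(x)\neq0$ and $v_p(24x\pm1)$ even. This is automatic if $v_p(24i+1)<v_p(t_k)$. Otherwise we can arrange that $v_p(24x\pm1)$ is a large even number or, when equality is required in \eqref{support}, that it is $v_p(t_k)$, which is then even. At the other primes dividing $t$, choose any $x$ with $\widehat w_p(x)\neq0$. By the Chinese remainder theorem and Dirichlet's theorem, there is a positive $x\in\Omega$ for which $24x\pm1$ is a square times a product of primes $\equiv\pm1\pmod{24}$. So $\widetilde\Theta_w\neq0$ by (b).
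\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We must show that $\tau=0$ when $(N,k)$ is exceptional. The quantity \eqref{primsum} vanishes by Lemma~\ref{classify}, which suffices if $a\geq1$. Let $a=0$. Under (E1) the polynomial $A_t(N,i,q)$ is zero. Under (E2) and (E3) the non-primitive roots have order at most $r$, except for roots of order $m/2$ when $r=m/2-1$. These contribute $\frac m2\sum\omega^{-i}$. They are permuted by multiplication by $\mu_p$, where $p$ is the prime in \eqref{prime}, since $p^2\mid t$. As $p\nmid i$, the sum is zero.
\end{proof}

\section{Estimates}\label{sec:est}
Let $f(x):=\log|2\sin\pi x|$ and $V(x):=\int_0^xf$. The function $V$ is odd, has period $1$, and vanishes at $\frac12$. It is concave on $[\frac12,1]$, and its maximum is $V_0:=V(\frac56)>0$. By concavity,
\begin{equation}\label{concave}
V(x)\geq0.3V_0\qquad(0.6\leq x\leq0.95).
\end{equation}
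We begin with a standard estimate for sine products.

\begin{lemma}\label{sudler}
Let $\eta$ be a root of unity of order $c$, let $0<\theta\leq1/c$, and suppose that $q=\eta e(\theta)$ has order $m\geq2$. If $\rho$ is a base point for $m$ and $0\leq n<m$, then
\[\log|(q)_n|=\frac{V(cn\theta)}{c^2\theta}+O_c\big((1+|n-\rho|\theta)\log m\big).\]
\end{lemma}

\begin{proof}
Split the sum of $\log|1-q^j|$, for $j$ between $\rho$ and $n$, into classes modulo $c$. Each part is a Riemann sum for $f$ with step $c\theta$, whose terms are $O(\log m)$. Replacing it by an integral costs $O(\log m)$ on each interval of monotonicity. Since $\sum_{l\bmod c}f(x+l/c)=f(cx)$, the integrals add up to $(V(cn\theta)-V(c\rho\theta))/c^2\theta$. Finally, $cm\theta\in\Z$, so $c\rho\theta$ is within $c\theta$ of $\frac12\Z$. Hence both $V(c\rho\theta)/\theta$ and $\log|(q)_\rho|$ are $O(\log m)$.
\end{proof}

\begin{proposition}\label{dominate}
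There is a constant $C=C(t)$ with the following property. If $m$ is a large multiple of $t$, and $0\leq r<m$ is at distance at least $C\log m$ from the base points, then some $\omega$ of order $m$ satisfies
\[|T_r(\omega)|\geq m^2\Big(1+\sum_{\eta\in\mu_t,\ \eta\neq1}|T_r(\eta\omega)|\Big).\]
\end{proposition}

\begin{proof}
Let $\rho$ be the nearest base point, and let $s=r-\rho$. We first find $\theta=h/m>0$ with $(h,m)=1$ such that the fractional part $\{r\theta\}$ lies in $[0.6,0.95]$, and such that $E:=(1+|s|\theta)\log m$ satisfies $E\theta\ll1/C$.

Put $J=\lceil m^{1/20}\rceil$. By the sieve of Eratosthenes, any $J$ consecutive terms of a reduced arithmetic progression include an integer prime to $m$. By Dirichlet's approximation theorem, write $r/m=b'/b+\beta$ with $(b,b')=1$, $1\leq b\leq200J$ and $|\beta|\leq1/(200Jb)$.

If $b\geq3$, there is an integer $g$ prime to $b$ with $\frac1{15}<\frac gb\leq\frac13$. Indeed, we may take a power of $5$ if $5\nmid b$, take $1$ if $b=5$, and take one of $b/5\pm1$ otherwise. Choose $h\leq bJ$ prime to $m$ with $hb'\equiv-g\pmod b$. Then $h|\beta|\leq\frac1{200}$ and $h\ll m^{1/10}$, so both requirements hold.

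If $b\leq2$, then $m\beta=s+O(1)$. The real numbers $h\in(0,1/|\beta|]$ with $\{b'/b+h\beta\}\in[0.6,0.95]$ form an interval of length at least $70J$. Choose an odd integer $h$ prime to $m$ in this interval. Then $\theta\ll1/|s|$, and again both requirements hold.

Let $\omega=e(\theta)$ and $K=\lfloor1/(6\theta)\rfloor$. The numbers $|(\omega)_j|$ decrease for $j\leq K$, and $(\omega)_j=O(\theta^j)$ for $j=1,2$. So $H_K(y,\omega)=y(1+O(\theta))$ for $|y|=1$. By Lemma~\ref{sudler}, we have $\log|(\omega)_K|=-V_0/\theta+O(\log m)$, and $\log|(\omega)_n|\leq V_0/\theta+O(E)$ for $n$ between $\rho$ and $r$. Applying \eqref{WZ} to this range, and using $T_\rho(\omega)=O(m^{3/2})$, gives
\[T_r(\omega)=(\omega)_r\,\omega^{-r}(1+O(\theta))+O(e^{O(E)}).\]
For large $C$, Lemma~\ref{sudler} and \eqref{concave} now give $\log|T_r(\omega)|\geq0.3V_0/\theta-O(E)$.

Now let $\eta\neq1$, and let $m'$ be the order of $\eta\omega$. If $r\geq m'$ then $T_r(\eta\omega)=0$. Otherwise there is a base point $\rho'$ for $m'$ with $|r-\rho'|\leq|s|$. (Take $\rho'=\rho$ if $m'=m$ or $\rho=0$, and $\rho'=m'-1$ in the remaining case.) We estimate the terms between $\rho'$ and $r$ by Lemma~\ref{sudler} with $c\geq2$, and obtain $\log|T_r(\eta\omega)|\leq0.25V_0/\theta+O(E)$. The proposition follows if $C$ is large.
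\end{proof}

\begin{corollary}\label{unbounded}
If $w\neq0$, then the maximum of $|F(\cdot\,;N)_w|$ on the unit circle tends to infinity with $N$. In particular, each $A_t(N,i,q)$ is non-zero for large $N$.
\end{corollary}

\begin{proof}
After a rotation we may assume that $w(1)\neq0$. Apply Proposition~\ref{dominate} with $r=N+1$ and $m=4tr$, noting that $F(\eta\omega;N)=-T_r(\eta\omega)+O(m^{3/2})$.
\end{proof}

Near the base points we use the fact that $P_s$ is usually small.

\begin{lemma}\label{small}
Fix $C$. For all but $o(\phi(m))$ reduced residues $h$ modulo $m$, we have $|P_s(\eta e(h/m))|\leq m^{o(1)}$ in each of the four cases, for all $\eta\in\mu_t$ and all admissible $|s|\leq C\log m$.
\end{lemma}

\begin{proof}
Let $\ell=\log m$ and $\theta=4th/m$, and let $\|\cdot\|$ be the distance to $\Z$. Discard those $h$ for which $\|j\theta\|<\ell^{-2}$ for some $1\leq j\leq2C\ell$, or $\|j\theta\|<\ell^{-1/2}$ for some $1\leq j\leq\ell^{1/4}$. By the sieve there are $o(\phi(m))$ of them.

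For the remaining $h$, the logarithm of the modulus of each term of $P_s$ is, up to sign and $O(1)$, a sum of $n\leq C\ell$ values of $f$ along an arithmetic progression. The first condition shows that each value is $O(\log\ell)$. By the second condition and the Erd\H os--Tur\'an inequality, $n$ times the discrepancy of the progression is $O(\ell^{3/4})$. Now apply Koksma's inequality to $f$ truncated at height $-O(\log\ell)$; see \cite[Chapter 2]{KN} for both inequalities. Since $\int_0^1f=0$, the sum is $O(\ell^{3/4}\log\ell)=o(\log m)$.
\end{proof}

In the last lemma, $m$ tends to infinity through a sequence. We pass to subsequences as needed, so that $m$ is eventually constant modulo every integer, and so that quantities with finitely many possible values are constant. A function of $m$ is \emph{regular} if it has an asymptotic expansion $\sum_jc_jm^{-\lambda_j}$ with real exponents $\lambda_j$ increasing to infinity. No logarithms are allowed.

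For $\omega$ of order $m$, put $o_j:=-\frac12\frac{1+\omega^j}{1-\omega^j}$ if $m\nmid j$, and $o_j:=0$ if $m\mid j$. Define
\[\Lambda_n:=\sum_{j=n+1}^{n+m}j\,o_j.\]
Note that $o_{m-j}=-o_j$ and $\Lambda_n-\Lambda_{n-1}=m\,o_n$.

\begin{lemma}\label{regular}
Fix a root of unity $\xi$ of order $c$ and a rational $\beta>0$, and suppose that $\omega=\xi e(\beta/m)$ has order $m$, so that $c\beta\in\Z$. Let $\rho$ be a base point. Put $K=\lfloor m/(6c\beta)\rfloor$ and $Y(x)=H(x^{-1},\omega)-H_K(x^{-1},\omega)$.
\begin{enumerate}
\item Suppose that $0\leq n<m$ and that $n-\mu m$ is constant, with $\mu\in\Q$. Then $(\omega)_n\exp(-mV(c\beta\mu)/c^2\beta)$ is regular. If $c\beta\mu\notin\Z$ then $\Lambda_n$ is regular. If $c\beta\mu\in\Z$ then $\Lambda_n-\dfrac{\ii m^2\log m}{2\pi c\beta}$ is regular.
\item At $x=\omega^\rho$, the function $H_K(x^{-1},\omega)$ and its $x$-derivative are regular, and their expansions can be computed term by term.
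\item At $x=\omega^\rho$, both $(\omega)_\rho Y$ and $(\omega)_\rho(\Lambda_\rho Y+mxY')$ are regular.
\end{enumerate}
In particular, $(\omega)_\rho$ and $T_\rho(\omega)$ are regular.
\end{lemma}

\begin{proof}
(1) The square of $(\omega)_n/|(\omega)_n|$ is $(-1)^n\omega^{n(n+1)/2}$, which is a root of unity of bounded order times $e(\mathrm{const}/m)$. So the phase is regular.

In each class of $j$ modulo $c$, we have $\omega^j=e(x_j)$, where the $x_j$ form a progression with step $c\beta/m$ in a bounded interval. On this interval $f(x)$ is a smooth function plus finitely many terms $\log|x-l|$ with $l\in\Z$. Sum the smooth part by the Euler--Maclaurin formula. The other sums are expressed by values of $\log\Gamma$, to which we apply Stirling's series. The terms in $m\log m$ cancel, and we get
\[\log|(\omega)_n|\sim A_1m+A_2\log m+\sum_{j\geq0}c_jm^{-j}.\]
Lemma~\ref{sudler} identifies $A_1$, which proves the first claim.

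We treat $\Lambda_n=\frac1{2\ii}\sum j\cot\pi x_j$ in the same way. The smooth part is regular. A pole at the real value $j=j^*$ contributes $\frac m{2\pi\ii\beta}\sum\frac j{j-j^*}$, summed over one class modulo $c$. By the expansion of $\Gamma'/\Gamma$ this is regular, unless $j^*$ is at bounded distance from an endpoint. In that case there is an extra term $\pm\frac{mj^*\log m}{2\pi\ii c\beta}$, with the plus sign at the left endpoint. Such poles occur exactly when $c\beta\mu\in\Z$. There is then one at each end, and the two values of $j^*$ differ by $m$. This gives the stated term.

(2) The function $V$ decreases on $[0,\frac16]$, and $V(x)=x\log x+O(x)$ near $0$. For fixed $J$ and $J\leq j\leq K$, Lemma~\ref{sudler} therefore gives $|(\omega)_j|\leq m^{-J/c+O(1)}$, with the $O(1)$ independent of $J$. This proves the claim.

(3) By \eqref{tele} we have $Y(x)-(1-x\omega)Y(x\omega)=(\omega)_K(x\omega)^{-K}$. Iterating $m$ times gives
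\[x^mY(x)=(\omega)_K\sum_{n=0}^{m-1}(x\omega;\omega)_n(x\omega^{n+1})^{-K}.\]
Put $b_n=(\omega)_K(\omega)_n\omega^{-K(n+1)}$. Evaluating and differentiating at $x=\omega^\rho$, we find that the two quantities in question are
\[\sum_{n=\rho}^{m-1}b_n\qquad\text{and}\qquad\sum_{n=\rho}^{m-1}b_n\Big(\Lambda_n+m\big(\tfrac{n-\rho}2-K-m\big)\Big)-m^2\sum_{n=0}^{\rho-1}b_n.\]
We use Laplace's method. Lemma~\ref{sudler} gives
\[\log|b_n|=\frac m{c^2\beta}\big(V(c\beta n/m)-V_0\big)+O(\log m).\]
So only the terms with $|n-\mu m|\leq m^{0.6}$, where $c\beta\mu\equiv\frac56\pmod1$, affect the expansion. None of these ranges meets an endpoint of the sums.

In one such range write $n=n_1+cl$, where $n_1-\mu m$ is constant. By (1), $\Lambda_{n_1}$ is regular. So is $b_{n_1}$, because the exponential factors of $(\omega)_K$ and $(\omega)_{n_1}$ cancel. The ratio
\[b_{n+c}/b_n=\omega^{-cK}\prod_{j=1}^c(1-\omega^{n+j})\]
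is an analytic function of $(l/m,1/m)$. Its value at the origin is $e(-\frac16)(1-e(\frac56))=1$. The coefficient of $l/m$ in its logarithm is $-2\gamma$, where $\operatorname{Re}\gamma>0$ since $V''(\frac56)<0$. Taylor's theorem gives
\[b_n\sim b_{n_1}e^{-\gamma l^2/m}\sum_{j\geq0}p_j(l/\sqrt m)\,m^{-j/2}\]
with polynomials $p_j$. Likewise, $\Lambda_n-\Lambda_{n_1}=m\sum o_j$ has an expansion in powers of $m^{-1/2}$ whose coefficients are polynomials in $l/\sqrt m$. By Poisson summation, $\sum_l(l/\sqrt m)^je^{-\gamma l^2/m}$ is a constant times $\sqrt m$, up to an error smaller than every power of $m$. So all of the sums are regular.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{sec:proof}
For the first assertion, let $i\notin S(t)$, let $A_t(N,i,q)\neq0$, and let $k$ be large. In view of Theorem~\ref{lower}, two steps are needed.

\subsection*{Step 1: if $\ord_kA_t(N,i,q)>a$, then $(N,k)$ is exceptional}
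The hypothesis means that $\tau=0$ for every choice of $\zeta$. Let $\rho$ be the base point nearest to $r$, and let $s=r-\rho$. Proposition~\ref{dominate} shows that $|s|<C\log m$. We cannot have $a=\rho=0$, since the degree of $A_t(N,i,q)$ would then be less than $\phi(k)$.

It follows that non-primitive roots can contribute to $\tau$ only in Case III with $a=0$ and $s<0$, and that such roots have order $m/2$. Take $u_0=e(1/m)$, and set
\[Q(u):=\sum_\eta\eta^{-i}\sum_{n=0}^{|s|-1}\frac1{((\eta u)^{-1};(\eta u)^{-1})_n},\]
where $\eta u_0$ runs over these roots. If there are none, set $Q:=0$. By \eqref{primsum}, and by Case II of \eqref{base} for $m/2$, we have
\[(\omega_0)_\rho(\Theta-P_s)_w(u_0)+\tfrac m2Q(u_0)=0.\]

There are only finitely many possibilities for $w$, so we may choose one multiple $L$ of $8t$ for which Lemma~\ref{cusp} applies to all of them. Apply the automorphisms $u_0\mapsto u_0^h$ with $h\equiv1\pmod L$. They fix $\mu_t$ and the values of $w$, and in Case III they fix $(\omega_0)_\rho$ up to sign. Therefore
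\begin{equation}\label{conj}
(\Theta-P_s)_w(u)=\pm\frac m{2(\omega_0)_\rho}Q(u)\qquad\text{for all such }u=u_0^h.
\end{equation}
By Lemma~\ref{small}, this gives $|\Theta_w(u)|\leq m^{1/2+o(1)}$ with $o(\phi(m))$ exceptions. Outside Case II, Lemma~\ref{cusp} forces $\widetilde\Theta_w=0$.

In every case, both sides of \eqref{conj} are now rational functions of degree $O(\log^2m)$. For one choice of sign they agree at $\gg\phi(m)$ points, so they are identical. If there are no non-primitive contributions, then $(N,k)$ is exceptional by Lemma~\ref{classify}. The same is true if $s=-1$ in Case III, since $-1\in B$.

There remains the possibility that non-primitive roots contribute and $s\leq-2$. Then $Q$ has a pole of order $|s|-1$, while the poles of $P_s$ have order at most $\lfloor|s|/2\rfloor$. So $s=-2$. But now $(P_s)_w$ and $Q\neq0$ belong to a finite set of functions, and their ratio cannot have size $\asymp\sqrt m$. This completes Step 1.

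\subsection*{Step 2: if $(N,k)$ is exceptional, then $\ord_kA_t(N,i,q)\leq a+1$}
Suppose that this fails for a sequence of pairs with $k\to\infty$. By Corollary~\ref{unbounded} and \eqref{Bdef}, we may assume that $i$, the case, and $s=r-\rho$ are fixed. Note that $P_s$ is a polynomial. The number $\nu$ in the table is positive, because $a=0$ in Case I would give $A_t(N,i,q)=0$.

We compute the coefficient of $z^{a+1}$ in \eqref{dissect}. Let $M=am+\rho$, and let $\omega$ be primitive. At $q=\omega e^z$ we have
\[(q)_M=\gamma_az^a(\omega)_\rho\Big(1+z\Big(\frac{M(M+1)}4+\sum_{j\leq M}j\,o_j\Big)+O(z^2)\Big).\]
Using $o_{m-j}=-o_j$, one checks in each case that $\sum_{j\leq M}j\,o_j=\nu\Lambda_\rho$.

Let $U(x,q)$ be $H(x^{-1},q)$ minus the sum which defines $P_s$, with $x$ in place of $X$. Then $T_{N+1}(q)=(q)_MU(q^M,q)$ and $U(X,q)=\Theta(u)-P_s(u)$. Let $u$ vary with $q$; then $q^M=Xe^{\nu mz}$. By Lemma~\ref{classify}, the expansion of $(\Theta-P_s)_w$ vanishes identically. So neither the term $M(M+1)/4$ nor the variation of $\Theta-P_s$ survives the summation over $\omega$. The primitive roots therefore contribute $\gamma_a\nu\Sigma$ to the coefficient of $z^{a+1}$ in the sum in \eqref{dissect}, where
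\[\Sigma:=\sum_{\omega\text{ primitive}}\omega^{-i}(\omega)_\rho\big(\Lambda_\rho U+mx\,\partial_xU\big)\Big|_{(x,q)=(\omega^\rho,\omega)}.\]
We show that the asymptotic expansion of $\Sigma$ contains a logarithm.

Take $u_0=e(1/m)$ in Cases I, II and IV. In Case III take $u_0=-e(1/m)$ if $4\mid m$, and $u_0=-e(2/m)$ otherwise. We may assume that $w$ is fixed. Each $\omega$ has the form $\xi e(\beta/m)$, with a common $\beta\in\{1,2\}$. The order $c$ of $\xi$ is that of $-\eta$ in Case III, and that of $\eta$ in the other cases. Put $w^*(\eta):=w(\eta)/c$, except that $w^*(\eta):=0$ in Case III when $c\beta$ is odd. Writing $H(x^{-1},\omega)=H_K(x^{-1},\omega)+Y(x)$ and applying Lemma~\ref{regular}, we obtain
\begin{equation}\label{logterm}
\Sigma=\frac{\ii m^2\log m}{2\pi\beta}\,\omega_0^{-i}(\omega_0)_\rho\,\Xi+(\text{regular}).
\end{equation}
Here the expansion of $\Xi$ is the Taylor series of $(\Theta-P_s)_{w^*}$ at $\lim u_0=\pm1$, evaluated at a non-zero constant multiple of $1/m$.

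We claim that this Taylor series is non-zero. Like $w$, the function $w^*$ is a product of local factors. Let $p^v\,\|\,t$, where $p$ is odd in Case III. If $\eta\in\mu_{p^v}$ has order $c_p$, then
\[\frac1{c_p}=p^{-v}+\Big(1-\frac1p\Big)\sum_{j=0}^{v-1}p^{-j}\mathbf 1_{\mu_{p^j}}(\eta).\]
By \eqref{local} and the sentences which follow it,
\[\widehat{w_p^*}(x)=p^{-v}\widehat w_p(x)+\Big(1-\frac1p\Big)\#\{0\leq j<v:\ p^j\mid x-i'\}.\]
The second term is at least $1-1/p$. If $p\mid k$, the first term is non-negative. If $p\nmid k$, then $\widehat w_p(x)$ is a sum of $p^v(1-1/p)$ roots of unity, one of which is $1$. In either case $\widehat{w_p^*}(x)$ has positive real part for every $x$.

This proves the claim in Case II, where $\Theta-P_s=1$. It also shows that $\widetilde\Theta_{w^*}\neq0$ in Cases I and IV. In Case III the factor at $2$ is non-zero at $\eta=1$, so its transform is non-zero on some class modulo a power of $2$. That class contains an $x$ with $24x+1$ prime, so again $\widetilde\Theta_{w^*}\neq0$. By Lemma~\ref{cusp}, the Taylor series of $\Theta_{w^*}$ diverges. Since $P_s$ is a polynomial, the claim follows.

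It remains to consider the non-primitive roots $\omega$. Let $m'$ be the order of such a root. It can affect the coefficient of $z^{a+1}$ only if $a\leq1$, and we may then assume that $a$ is fixed. Suppose that $\lfloor(N+1)/m'\rfloor=a+1$. The residue of $N+1$ modulo $m'$ is at bounded distance from a base point for $m'$. So the contribution of $\omega$ is regular, by \eqref{lead}, \eqref{base} and Lemma~\ref{regular} applied to $m'$.

The only other possibility, as in the proof of Theorem~\ref{lower}, is Case III with $a=0$ and $N+1=m'-1=m/2-1$. Here the computation above, in Case II for $m'$, shows that the contribution is regular apart from a term $m^3\log m$ times a power series in $1/m$. This cannot cancel the logarithmic term of \eqref{logterm}, which in Case III is $m^{5/2}\log m$ times a non-zero power series in $1/m$.

Thus the vanishing of the coefficient of $z^{a+1}$ gives a relation $R_1\log m=R_2$, where $R_1$ and $R_2$ are regular and $R_1$ has a non-zero expansion. This is impossible, and the first assertion of the theorem is proved.

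\subsection*{The remaining assertions}
Fix $k$ and $r$, and let $\omega$ be primitive. At $q=\omega e^z$, the Taylor coefficients of $(q)_{am+r}/\gamma_az^a$ are polynomials in $a$, as we see by taking logarithms. The same is true of $H(q^{-am-r},q)$. So the primitive roots contribute $\gamma_az^a\sum_jp_j(a)z^j$ to \eqref{dissect}, with polynomials $p_j$.

Suppose that every $p_j$ is zero, and let $w$ be the weight of Case I. Then the polynomials $F(\cdot\,;am+r-1)_w$, for $a\geq1$, all have the same Taylor series at $\omega_0$. This contradicts Corollary~\ref{unbounded}. So there is a least $j$ with $p_j\neq0$. Since the non-primitive terms are $O(z^{2a})$, we have $\ord_kA_t(N,i,q)=a+j$ for large $a$. This is the second assertion.

Finally, let $i\in S(t)$ and $N\geq m-1$, and put $w(\eta)=\eta^{-i}$. Then $\widetilde F_w\neq0$, and $tA_t(N,i,\omega^t)=\omega^{-i}F_w(\omega)$ for every $\omega$ of order $m$. For large $k$, Lemma~\ref{cusp} shows that this is non-zero for some $\omega$. \qed

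\section{Application to dissections of prime order}
Let $t=p\geq5$ be prime, and let $i\notin S(p)$. Condition (E3) is then empty, and (E1) and (E2) both require that $p\mid k$. Set
\[Z:=\{-2,-1\}\cup\{n\geq0:\ A_p(n,i,q)=0\}.\]
This set is finite by Corollary~\ref{unbounded}. It contains $0$ and $1$, since $F(q;0)=1$ and $F(q;1)=2-q$. Theorems~\ref{lower} and~\ref{exact} take the following form.

\begin{corollary}
Let $p\geq5$ be prime, and let $i\notin S(p)$.
\begin{enumerate}
\item If $n'$ is the largest divisor of $n\geq1$ which is prime to $p$, then
\[(q)_{\lambda(pn+j,\,p)}\,\frac{1-q^n}{1-q^{n'}}\ \Big|\ A_p(pn+j,i,q)\qquad(-2\leq j\leq1).\]
\item Suppose that $k$ is large in terms of $p$, and that $N\notin Z$. Then $\ord_kA_p(N,i,q)=\lambda(N,kp)+1$ if $p\mid k$ and $N$ is congruent modulo $kp$ to an element of $Z$. Otherwise $\ord_kA_p(N,i,q)=\lambda(N,kp)$.
\end{enumerate}
\end{corollary}

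\begin{proof}
The quotient $(1-q^n)/(1-q^{n'})$ is the product of those $\Phi_k$ with $p\mid k\mid n$, and each such $k$ satisfies (E1) or (E2). The second part is a restatement of the first part of Theorem~\ref{exact}.
\end{proof}

With $j=-1$ we see that, whenever $p\mid n$, the polynomial $A_p(pn-1,i,q)$ considered by Andrews and Sellers has a larger divisor than the one they predicted.

\begin{remark}
The factors which come from $\sigma$ and $\sigma^*$ first appear when $t=25$. Take $i=6$, so that $24i+1=5\cdot29$, and take $k=5$. Then (E3) shows that $\Phi_5$ divides $A_{25}(61,6,q)$ and $A_{25}(62,6,q)$, whereas \eqref{AK} provides only the factor $(1-q)(1-q^2)$.
\end{remark}

\end{document}
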